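# The sharp maximal entropy principle for noncommutative commutant lifting, and two problems of Popescu

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu proved that the central lifting maximizes entropy in the noncommutative commutant lifting theorem. He proved uniqueness of the maximizer under a minimality or a stability assumption. We compute the entropy of every lifting and determine all maximizers, with neither assumption. In two or more variables, finite entropy alone does not give uniqueness. The reason is that a positive multi-Toeplitz operator of finite entropy need not have a spectral factorization, which answers a question of Popescu. The coefficients of such an operator can decay faster than any power, but not exponentially. We also answer his second question: the unit ball of the noncommutative analytic Toeplitz algebra has extreme points of every negative entropy.

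## 1. Introduction

### 1.1 Setting

Fix $1\le n\le\infty$. When $n=\infty$, operator sums over $i$ are understood strongly. The Fock space $\mathcal F(\mathcal E)$ consists of the series $f=\sum_w f_w w$, indexed by the words in noncommuting variables $z_1,\dots,z_n$, with $f_w\in\mathcal E$ and $\|f\|_2^2=\sum\|f_w\|^2<\infty$. We write $f(0)$ for the constant term and put $\mathcal F=\mathcal F(\mathbb C)$.

A *row isometry* $V=(V_i)$ is an $n$-tuple of isometries with orthogonal ranges. Its *wandering subspace* is $\mathcal L=\bigcap\ker V_i^*$, and $V$ is *Cuntz* if $\mathcal L=0$. Fock spaces always carry the row isometry $R_if=fz_i$. By the Wold decomposition [P1], every row isometry is the direct sum of $R$ on $\mathcal F(\mathcal L)$ and a Cuntz row isometry.

An *intertwiner* between row isometries $V,V'$ is a bounded operator $X$ with $XV_i=V_i'X$. Intertwiners between Fock spaces are left multiplications by series and are called *multipliers*. A multiplier is *inner* if it is isometric and *outer* if it has dense range. The multipliers of $\mathcal F$ form the algebra $F_n^\infty$. Reversing words converts these conventions into those of [P].

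Let $V$ act on $\mathcal H$. For a bounded operator $T\ge0$ on $\mathcal H$, define $\Delta_T$ on $\mathcal L$ by
$$\langle\Delta_T\ell,\ell\rangle=\inf_{h\perp\mathcal L}\langle T(\ell+h),\ell+h\rangle .$$
If $\dim\mathcal L<\infty$, the *entropy* of $T$ is $e(T)=\log\det\Delta_T$, where an empty determinant is $1$. For a contraction $B$ with domain $\mathcal H$, put
$$D_B=(I-B^*B)^{1/2},\qquad \Delta(B)=\Delta_{I-B^*B},\qquad E(B)=e(I-B^*B).$$

We call $T$ *Toeplitz* if $V_i^*TV_j=\delta_{ij}T$, and *factorable* if $T=\alpha^*\alpha$ for an intertwiner $\alpha$ into a Fock space. Every Toeplitz $T\ge0$ has a *canonical decomposition* (Lemma 2.1). This is an intertwiner with dense range
$$Q=\begin{bmatrix}a\\X\end{bmatrix}:\mathcal H\to\mathcal F(\mathcal E_T)\oplus\mathcal K_T,\qquad Q^*Q=T,$$
where $\mathcal K_T$ carries a Cuntz row isometry.

A *lifting problem* consists of:

- row isometries $V$ on $\mathcal H$ and $W$ on $\mathcal G$;
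- a subspace $\mathcal H'\subset\mathcal G$ invariant under every $W_i^*$;
- a contraction $A:\mathcal H\to\mathcal H'$ with $AV_i=T_i'A$, where $T_i'=P_{\mathcal H'}W_i|_{\mathcal H'}$.

Thus $W$ is an arbitrary isometric lifting of the row contraction $T'$. A *lifting of $A$* is a contractive intertwiner $B:\mathcal H\to\mathcal G$ with $P_{\mathcal H'}B=A$. Other norm bounds reduce to this one by scaling. The Wold decomposition of $W$ on $\mathcal G\ominus\mathcal H'$ gives
$$\mathcal G=\mathcal H'\oplus\mathcal F(\mathcal D)\oplus\mathcal C,\qquad W|_{\mathcal C}\text{ Cuntz}.$$
We have $\mathcal C=0$ if $W$ is the minimal isometric dilation of $T'$, and also if $\mathcal G$ is a Fock space.

### 1.2 Previous results

The main theorem of Popescu's memoir [P, Theorems 2.17 and 2.20, Proposition 2.21] extends work of Foias, Frazho and Gohberg [FFG]. It says that for $\mathcal H=\mathcal F(\mathcal E)$ with $\dim\mathcal E<\infty$, the central lifting $B_c$ satisfies
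$$E(B)\le E(B_c)=E(A).$$
If $E(A)>-\infty$, equality forces $B=B_c$ provided that $W$ is minimal, or that a certain row contraction built from $A$ is of class $C_0$. This *stability condition* holds when $\|A\|<1$.

Popescu later gave a Schur-type parametrization of the liftings for minimal $W$ [P2]. For $n=1$, entropy formulas in terms of Schur parameters go back to Arov and Krein [AK]. See [FHK, Theorem 7.1] for uniqueness in one-variable Nevanlinna–Pick problems without strictness.

The memoir poses two problems, after its Corollaries 1.2 and 1.15.

1. Is every positive Toeplitz operator on $\mathcal F(\mathcal E)$ with $e(T)>-\infty$ factorable?
2. Does every extreme point $\varphi$ of the unit ball of $F_n^\infty$ have $E(\varphi)=-\infty$? Equivalently, is it *column-extreme*, meaning that $\varphi^*\varphi+a^*a\le I$ with $a\in F_n^\infty$ forces $a=0$?

For $n=1$ both answers are yes. For $n\ge2$, Jury and Martin record both problems as open [JM1, JM2], and I know of no later solution. Factorability is known for operators that are bounded below [P] and for rational symbols [JM2]. Hartz [H] proved that extreme points are column-extreme on the Drury–Arveson space. His proof uses the column-row property, which fails on the Fock space [AJP].

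### 1.3 New results

**Theorem A.** *Consider any lifting problem with $\dim\mathcal L<\infty$. Let $\mathcal M$, $\mathcal M'$ and $B_\Psi$ be as defined in §3.1.*

*(a) The liftings of $A$ correspond bijectively to the pairs $(\Psi,Y)$ through $B=B_\Psi+YQ_\Psi$. Here $\Psi:\mathcal F(\mathcal M)\to\mathcal F(\mathcal M')$ is a contractive multiplier, $Q_\Psi$ is the canonical decomposition of $I-B_\Psi^*B_\Psi$, and $Y$ is a contractive intertwiner from the target space of $Q_\Psi$ into $\mathcal C$. Moreover,*
$$E(B)=E(A)+E(\Psi)+E(Y)\qquad\text{in }[-\infty,0].\tag{1}$$

*(b) Suppose $E(A)>-\infty$, and let $X_c:\mathcal H\to\mathcal K_c$ be the Cuntz component of the canonical decomposition of $I-B_c^*B_c$. The liftings of maximal entropy are exactly the operators*
$$B_c+GX_c,\qquad G:\mathcal K_c\to\mathcal C\ \text{ a contractive intertwiner},$$
*and distinct $G$ give distinct liftings. In particular, the maximizer is unique if $\mathcal C=0$.*

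*(c) Suppose $E(A)>-\infty$. The following are equivalent: the maximizer is unique for every isometric lifting $W$ of $T'$; the operator $I-B_c^*B_c$ is factorable; Popescu's stability condition holds.*

*(d) If $n\ge2$, there is a lifting problem with $\mathcal H=\mathcal F$ and $E(A)>-\infty$ that has infinitely many liftings of maximal entropy.*

Since $E(\Psi),E(Y)\le0$, Theorem A contains Popescu's theorem. In interpolation problems, uniqueness also holds quantitatively, with a constant independent of $n$ and of the data.

**Corollary.** *Let $\mathcal H=\mathcal F(\mathcal E)$ with $\dim\mathcal E<\infty$, let $\mathcal G$ be a Fock space, and suppose $E(A)>-\infty$. Every lifting $B$ satisfies*
$$\|B(\lambda)-B_c(\lambda)\|^2\le\frac{1-e^{E(B)-E(B_c)}}{1-|\lambda|^2}\qquad(\lambda\in\mathbb C^n,\ |\lambda|<1).$$

Theorem A(d) rests on the following solution of the first problem. For $T$ on $\mathcal F(\mathcal E)$, define coefficients $T_w$ by $Tx=\sum_w(T_wx)w$ for $x\in\mathcal E$.

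**Theorem B.** *Let $n\ge2$.*

*(a) Let $a\in F_n^\infty$ be outer and not invertible, and let $\varepsilon>0$. There is a non-factorable Toeplitz operator $T$ on $\mathcal F$ with*
$$a^*a\le T\le a^*a+\varepsilon I,\qquad e(T)=\log|a(0)|^2>-\infty .$$

*(b) There is a non-factorable Toeplitz $T\ge0$ on $\mathcal F$ with $e(T)>-\infty$ and $\sum_w(1+|w|)^m|T_w|<\infty$ for every $m$.*

*(c) Let $\dim\mathcal E<\infty$ and let $T\ge0$ be Toeplitz on $\mathcal F(\mathcal E)$. If $e(T)>-\infty$ and $\sum_w\rho^{2|w|}\|T_w\|^2<\infty$ for some $\rho>1$, then $T$ is factorable.*

The hypothesis in (a) is sharp: if $a$ is invertible, every Toeplitz $T\ge a^*a$ is bounded below and hence factorable.

The second problem has a negative answer even for exponentially decaying coefficients.

**Theorem C.** *Let $n\ge2$ and $-\infty<c<0$. The unit ball of $F_n^\infty$ has an extreme point $\varphi$ with $E(\varphi)=c$. It can be chosen invertible, with $\sum_w\rho^{|w|}|\varphi_w|<\infty$ for some $\rho>1$.*

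## 2. Canonical decompositions

Every intertwiner from a Cuntz row isometry into a Fock space is zero. Indeed, for every $k$, its range consists of series with no terms of degree less than $k$.

For an intertwiner $\alpha$ from $\mathcal H$ into a Fock space, put $\alpha_0\ell=(\alpha\ell)(0)$ for $\ell\in\mathcal L$. The next lemma is a variant of [P, Theorems 1.1 and 1.3].

**Lemma 2.1.** *Every Toeplitz $T\ge0$ has a canonical decomposition. Any canonical decomposition $Q=\left[\begin{smallmatrix}a\\X\end{smallmatrix}\right]$ has the following properties.*

1. *The intertwiners $S$ with $S^*S\le T$ are exactly the operators $YQ$ with $Y$ a contractive intertwiner. The operator $Y$ is unique, and $\Delta_{T-S^*S}=a_0^*\Delta(Y)a_0$.*
2. *The operator $a_0:\mathcal L\to\mathcal E_T$ has dense range, and $\Delta_T=a_0^*a_0$.*
3. *$\Delta_T$ is the largest of the operators $\alpha_0^*\alpha_0$, where $\alpha$ runs over the intertwiners into Fock spaces with $\alpha^*\alpha\le T$.*
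4. *$T$ is factorable if and only if $\mathcal K_T=0$. This holds if $T$ is bounded below and $\mathcal H$ is a Fock space.*

*Proof.* The maps $T^{1/2}h\mapsto T^{1/2}V_ih$ define a row isometry on $\overline{T^{1/2}\mathcal H}$. Its Wold decomposition turns $T^{1/2}$ into a canonical decomposition.

Let $Q$ be any canonical decomposition. If $S^*S\le Q^*Q$, then $Qh\mapsto Sh$ extends uniquely to a contraction $Y$. It is an intertwiner exactly when $S$ is.

The space $\mathcal L^\perp$ is the sum of the ranges of the $V_i$, and $Q$ has dense range. Hence $Q\mathcal L^\perp$ is dense in the orthogonal complement of the wandering subspace $\mathcal E_T$. It follows that $a_0$ has dense range and that
$$\inf_{h\perp\mathcal L}\|D_YQ(\ell+h)\|^2=\inf_{y\perp\mathcal E_T}\|D_Y(a_0\ell+y)\|^2 .$$
This proves item 1, and taking $Y=0$ proves item 2.

For $h\perp\mathcal L$ we have $\|\alpha(\ell+h)\|\ge\|\alpha_0\ell\|$. So $\alpha_0^*\alpha_0\le\Delta_T$, with equality for $\alpha=a$. This is item 3.

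If $\mathcal K_T=0$, then $T=a^*a$. If $T=\alpha^*\alpha$, then $\alpha=YQ$ with $Y$ an isometry into a Fock space. It vanishes on $\mathcal K_T$, so $\mathcal K_T=0$. In the last case of item 4, $Q$ is invertible, and the same argument applies to $Q^{-1}$. ∎

By item 1, the canonical decomposition is unique up to a unitary intertwiner.

**Lemma 2.2.** *For a contraction $Y$ with domain $\mathcal H$ we have $\Delta(Y)\le I$, with equality if and only if $Y\mathcal L=0$.*

*Proof.* Taking $h=0$ gives $\langle\Delta(Y)\ell,\ell\rangle\le\|\ell\|^2-\|Y\ell\|^2$. If $Y\mathcal L=0$, then $\|D_Y(\ell+h)\|^2=\|\ell\|^2+\|D_Yh\|^2$ for $h\perp\mathcal L$. ∎

## 3. The entropy of every lifting

### 3.1 Parametrization

For $h'\in\mathcal H'$ put $d_ih'=(I-P_{\mathcal H'})W_ih'$. If $y\perp\mathcal H'$, then
$$\langle d_ih',W_jy\rangle=\langle W_ih',W_jy\rangle=0 .$$
So $d_ih'\in\mathcal D$, and consequently $\mathcal C$ reduces $W$. Put
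$$\mathcal D_A=\overline{D_A\mathcal H},\qquad\mathcal N=\overline{D_A\mathcal L^\perp},\qquad\mathcal M=\mathcal D_A\ominus\mathcal N,\qquad\chi=P_{\mathcal M}D_A|_{\mathcal L}.$$
Then $\chi:\mathcal L\to\mathcal M$ has dense range and $\Delta(A)=\chi^*\chi$.

The decomposition $\sum W_iAh_i=A\sum V_ih_i+\sum d_iAh_i$ is orthogonal. Therefore
$$\omega\Big(\sum_iD_AV_ih_i\Big)=\Big(\sum_id_iAh_i,\ D_Ah_1,\dots,D_Ah_n\Big)$$
defines an isometry $\omega:\mathcal N\to\mathcal D\oplus\mathcal D_A^n$. Let $\mathcal M'$ be the orthogonal complement of its range.

For a contractive multiplier $\Psi:\mathcal F(\mathcal M)\to\mathcal F(\mathcal M')$, the multiplier $\Phi=\omega P_{\mathcal N}+\Psi P_{\mathcal M}$ is contractive. Let $\Phi^0,\Phi^1,\dots,\Phi^n$ be its components along $\mathcal D\oplus\mathcal D_A^n$. Define, at first as formal series,
$$Z=\sum_iz_i\Phi^i,\qquad\Gamma_\Psi=\Phi^0(I-Z)^{-1},\qquad B_\Psi=A+\Gamma_\Psi D_A .\tag{2}$$

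The next proposition is a Schur parametrization of the kind obtained in [P2]. We need it for non-minimal $W$, so we prove it, using the standard lurking isometry method.

**Proposition 3.1.** *The map $\Psi\mapsto B_\Psi$ is a bijection onto the liftings with range in $\mathcal H'\oplus\mathcal F(\mathcal D)$.*

*Proof.* The contractions $B$ into this space with $P_{\mathcal H'}B=A$ are the operators $A+\Gamma D_A$, where $\Gamma:\mathcal D_A\to\mathcal F(\mathcal D)$ is a uniquely determined contraction. View $\Gamma$ as a series, and let $\widehat\Gamma$ be the row $[I,\Gamma z_1,\dots,\Gamma z_n]$. The relation $BV_i=W_iB$ reads
$$\Gamma D_AV_ih=d_iAh+(\Gamma D_Ah)z_i .$$
So $B$ is a lifting if and only if $\Gamma|_{\mathcal N}=\widehat\Gamma\omega$. On the other hand, $\Gamma=\Gamma_\Psi$ means $\Gamma=\widehat\Gamma\Phi$, that is,
$$\Gamma|_{\mathcal N}=\widehat\Gamma\omega,\qquad\Gamma|_{\mathcal M}=\widehat\Gamma\Psi .\tag{3}$$

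*Each $\Gamma_\Psi$ is a contraction.* For all $f$ we have $\|\Phi^0f\|^2+\|Zf\|^2\le\|f\|^2$. For $x\in\mathcal D_A$ and $0<r<1$, let $f=(I-rZ)^{-1}x$. The sum $f=x+rZf$ is orthogonal, so $\|\Phi^0f\|\le\|x\|$. As $r\to1$, $\Phi^0f$ tends coefficientwise to $\Gamma_\Psi x$. Hence $\|\Gamma_\Psi x\|\le\|x\|$, and $B_\Psi$ is a lifting.

*Injectivity.* The constant term of $\widehat\Gamma$ is $P_{\mathcal D}$. It is injective on $\mathcal M'$, because $(0,x_1,\dots,x_n)\perp\omega\mathcal N$ forces $x_i\perp D_A\mathcal H$. Suppose $\widehat\Gamma(\Psi-\Psi')=0$ and $\Psi\ne\Psi'$. The coefficient of a shortest word at which $\Psi$ and $\Psi'$ differ gives a contradiction.

*Surjectivity.* Let $\Gamma$ be a contraction with $\Gamma|_{\mathcal N}=\widehat\Gamma\omega$. Put $\mathcal X=\mathcal F(\mathcal D)$ and $D_*=(I-\Gamma\Gamma^*)^{1/2}$. Consider the rows
$$P=[\Gamma|_{\mathcal M},\ D_*],\qquad P'=[\widehat\Gamma|_{\mathcal M'},\ R_1D_*,\dots,R_nD_*].$$
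Since $\widehat\Gamma\widehat\Gamma^*=P_{\mathcal D}+\sum R_i\Gamma\Gamma^*R_i^*$ and $\widehat\Gamma\omega=\Gamma|_{\mathcal N}$, we get
$$PP^*=I-\Gamma P_{\mathcal N}\Gamma^*=P'P'^* .$$
Thus $P=P'U$ for a contraction $U:\mathcal M\oplus\mathcal X\to\mathcal M'\oplus\mathcal X^n$. Given $m\in\mathcal F(\mathcal M)$, set $x_\emptyset=0$ and define recursively
$$U(m_w,x_w)=(m'_w,x_{z_1w},\dots,x_{z_nw}),\qquad\Psi m=\sum_wm'_ww .$$
Summing the inequalities $\|m'_w\|^2+\sum_i\|x_{z_iw}\|^2\le\|m_w\|^2+\|x_w\|^2$ over $|w|\le k$ shows that $\|\Psi\|\le1$. The recursion gives $\Psi(mz_i)=(\Psi m)z_i$, so $\Psi$ is a multiplier. For constant $m$, iterating $P=P'U$ gives
$$\Gamma m=\sum_{|w|<k}(\widehat\Gamma m'_w)w+\sum_{|w|=k}(D_*x_w)w\qquad(k\ge1).$$
Comparing terms of degree less than $k$ proves (3). ∎

By (3), the choice $\Psi=0$ is the one with $\Gamma|_{\mathcal M}=0$. It is therefore the central lifting $B_c$ [P, Theorem 2.5].

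### 3.2 Proof of Theorem A(a)–(c)

We first prove
$$\Delta(B_\Psi)=\chi^*\Delta(\Psi)\chi .\tag{4}$$
Adjoin an arbitrary Fock space $\mathcal F(\mathcal E')$ to $\mathcal G$. This replaces $\mathcal D$ by $\mathcal D\oplus\mathcal E'$ and $\mathcal M'$ by $\mathcal M'\oplus\mathcal E'$. It changes neither $\mathcal M$ nor $\omega$. By (2), the parameter $\left[\begin{smallmatrix}\Psi\\\beta\end{smallmatrix}\right]$ of the enlarged problem gives the lifting $\left[\begin{smallmatrix}B_\Psi\\\alpha\end{smallmatrix}\right]$, where
$$\alpha=\beta P_{\mathcal M}(I-Z)^{-1}D_A,\qquad\alpha_0=\beta(0)\chi .\tag{5}$$

Apply Proposition 3.1 to both problems. It shows that (5) is a bijection from the multipliers $\beta$ with $\beta^*\beta\le I-\Psi^*\Psi$ onto the intertwiners $\alpha$ into $\mathcal F(\mathcal E')$ with $\alpha^*\alpha\le I-B_\Psi^*B_\Psi$. Item 3 of Lemma 2.1, applied to both Toeplitz operators, now gives (4).

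**(a)** Since $\mathcal C$ reduces $W$, the liftings are the operators $B_\Psi+S$, where $S:\mathcal H\to\mathcal C$ is an intertwiner with $S^*S\le I-B_\Psi^*B_\Psi$. Lemma 2.1 gives $S=YQ_\Psi$ and
$$\Delta(B)=a_0^*\Delta(Y)a_0,\qquad a_0^*a_0=\Delta(B_\Psi)=\chi^*\Delta(\Psi)\chi .$$
As $\dim\mathcal L<\infty$, both $a_0$ and $\chi$ are surjective. For a surjection $J$ between finite-dimensional spaces, $\det(J^*PJ)=\det(J^*J)\det P$, both sides being zero if $J$ has a kernel. Using this twice proves (1).

**(b)** By (1), $B$ is a maximizer exactly when $E(\Psi)=E(Y)=0$. By Lemma 2.2, this means that $\Psi$ and $Y$ vanish on the wandering subspaces of their domains. They are intertwiners, so this says that $\Psi=0$ and that $Y$ vanishes on the Fock summand. Take $G=Y|_{\mathcal K_c}$.

**(c)** The isometry $\omega$ is determined by $A$, $V$ and $T'$, up to a unitary identification of the closed span of the ranges of the $d_i$. So $I-B_c^*B_c$ does not depend on $W$.

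If $\mathcal K_c=0$, part (b) gives uniqueness for every $W$. If $\mathcal K_c\ne0$, adjoin $\mathcal K_c$ to $\mathcal G$ and let $G$ be $\zeta$ times the inclusion, with $|\zeta|\le1$. By Lemma 2.1, $\mathcal K_c=0$ is equivalent to factorability. Finally, [P, Lemmas 2.12–2.13 and Theorem 2.14] construct a canonical decomposition of $I-B_c^*B_c$ whose Cuntz space, denoted there by $\mathcal Y_Q$, vanishes exactly when the stability condition holds. ∎

Part (d) is proved in §4.5.

### 3.3 Proof of the Corollary

Here $\mathcal C=0$, and the identification of $\mathcal F(\mathcal D)$ with $\mathcal G\ominus\mathcal H'$ is an inner multiplier $\Theta$. Write $B=A+\Gamma D_A$ and $\gamma=\Gamma|_{\mathcal M}$.

We have $\|D_Bh\|=\|D_\Gamma D_Ah\|$, and $\chi\ell$ is a limit of vectors $D_A(\ell+h)$ with $h\perp\mathcal L$. Hence $\Delta(B)\le\chi^*(I-\gamma^*\gamma)\chi$, and so
$$e^{E(B)-E(A)}\le\det(I-\gamma^*\gamma)\le1-\|\gamma\|^2 .$$

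Let $Z_0$ and $\Gamma_0$ be the series in (2) for $\Psi=0$. The identity $\Gamma=\widehat\Gamma\omega P_{\mathcal N}+\gamma P_{\mathcal M}$ gives
$$\Gamma-\Gamma_0=\gamma P_{\mathcal M}(I-Z_0)^{-1}.$$
So the series of $B-B_c$ is $\Theta\gamma\alpha$, where $\alpha$ is the contractive multiplier obtained from (5) with $\Psi=0$ and $\beta=I_{\mathcal M}$.

Evaluation at $\lambda$ is multiplicative on these series, and contractive multipliers have contractive values. Since $\sum_w|w(\lambda)|^2=(1-|\lambda|^2)^{-1}$, Cauchy–Schwarz gives $\|\gamma(\lambda)\|^2\le\|\gamma\|^2/(1-|\lambda|^2)$. ∎

Equality holds when $\mathcal H'=0$, $B$ is a scalar constant and $\lambda=0$.

## 4. Finite entropy without factorization

From now on $n\ge2$. For a scalar series put
$$\|f\|_1=\sum|f_w|,\qquad\|f\|_{(m)}=\sum(1+|w|)^m|f_w|,\qquad\|f\|_{[\rho]}=\sum\rho^{|w|}|f_w|\quad(\rho>1).$$
We use four elementary facts.

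**(F1)** Each of these norms dominates the multiplier norm. In each of them, the series $fg$ and $f^*g1$ have norm at most the product of the norms of $f$ and $g$. The second estimate holds because the adjoint of a monomial sends a word $w$ to a suffix of $w$ or to $0$.

**(F2)** For a row isometry $U$, put $y\cdot z_{i_1}\cdots z_{i_k}=U_{i_k}\cdots U_{i_1}y$ and extend linearly. Then $\|y\cdot f\|\le\|y\|\,\|f\|_1$, and intertwiners commute with this action. On $\mathcal F$ it is right multiplication.

**(F3)** If no word in the support of $f\in\mathcal F$ is a proper prefix of another, then $f$ is $\|f\|_2$ times an inner multiplier. Indeed, the subspaces $w\mathcal F$ for $w$ in the support are orthogonal.

**(F4)** Left multiplication by $z_1$ is a direct sum of unilateral shifts. So $f\mapsto f(z_1)$ embeds $H^\infty(\mathbb D)$ in $F_n^\infty$ and takes outer functions to outer multipliers.

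### 4.1 An inductive limit

Let $\vartheta_1,\vartheta_2,\dots$ be inner, with $\vartheta_k(0)=0$ and $\|\vartheta_k\|_1<\infty$. Put $\Lambda_k=\prod_{i\le k}\|\vartheta_i\|_1$. Every factor is at least $1$.

Let $\mathcal K$ be the Hilbert space inductive limit of
$$\mathcal F\xrightarrow{\vartheta_1}\mathcal F\xrightarrow{\vartheta_2}\mathcal F\longrightarrow\cdots.$$
It comes with isometries $J_k:\mathcal F\to\mathcal K$, $k\ge0$, whose ranges have dense union and which satisfy $J_{k-1}=J_k\vartheta_k$. The formula $U_iJ_k=J_kR_i$ defines a row isometry on $\mathcal K$. It is Cuntz, because $\vartheta_k(0)=0$ puts $J_{k-1}\mathcal F$ inside $\bigoplus_iU_i\mathcal K$. When the $\vartheta_k$ are single letters, these are the inductive-type representations of Davidson and Pitts [DP].

**Lemma 4.1.** *Let $a\in F_n^\infty$ be outer and let $X:\mathcal F\to\mathcal K$ be an intertwiner. Suppose there are $q_k\in\mathcal F$ with*
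$$\Lambda_{k-1}\big(\|aq_k\|_2+\|Xq_k-J_{k-1}1\|\big)\to0 .\tag{6}$$
*Then $T=a^*a+X^*X$ is a non-factorable Toeplitz operator, and $e(T)=\log|a(0)|^2>-\infty$.*

*Proof.* Let $Q=\left[\begin{smallmatrix}a\\X\end{smallmatrix}\right]$. It is an intertwiner, so $T=Q^*Q$ is Toeplitz. Fix $j$, and for $k>j+1$ let $\pi_k=\vartheta_{k-1}\cdots\vartheta_{j+1}$. Then $\|\pi_k\|_1\le\Lambda_{k-1}$ and $(J_{k-1}1)\cdot\pi_k=J_j1$. By (F2) and (6),
$$Q(q_k\pi_k)\to(0,J_j1).$$
The closure of the range of $Q$ is invariant. So it contains $0\oplus J_j\mathcal F$ for all $j$, and hence $0\oplus\mathcal K$. It then contains $a\mathcal F\oplus0$ as well. Thus $Q$ has dense range and is a canonical decomposition with $\mathcal K_T=\mathcal K\ne0$. Apply Lemma 2.1. ∎

### 4.2 Proof of Theorem B(a)

**Lemma 4.2.** *Suppose $a\in F_n^\infty$ is not bounded below, and let $\delta>0$. There are a contraction $G\in F_n^\infty$ and an inner polynomial $\vartheta$ with $\vartheta(0)=0$ such that*
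$$\|G-1\|_2<\delta,\qquad\|G\vartheta\|_2<\delta,\qquad\|a\vartheta\|_2<\delta .$$

*Proof.* Put $u_m=z_1^mz_2$. If $|w|<|w'|\le m$, the final $z_2$ of $wu_m$ is at a position where $w'u_m$ has $z_1$. So (F3) applies to $fu_m$ whenever $f\in\mathcal F$ has degree at most $m$.

Consider the one-variable functions
$$g(z)=\frac{1+r}2\,\frac{1-z}{1-rz},\qquad q(z)=\frac{z+\dots+z^N}{\sqrt N}\qquad(0<r<1).$$
They satisfy
$$\|g\|_\infty=\|q\|_2=1,\qquad\|g-1\|_2^2\le2-2g(0)=1-r,\qquad\|gq\|_2\le\frac{\sqrt{2/N}}{1-r}.$$
Fix $r$, and then $N$, so that $\|g-1\|_2<\delta$ and $\|gq\|_2<\delta$.

Choose a polynomial $p$ with $\|p\|_2=1$ and $\|ap\|_2<\delta$. For $m\ge\deg p$, the polynomial $\theta=pu_m$ is inner and $\theta(0)=0$. Hence $1,\theta,\theta^2,\dots$ are orthonormal. Put $G=g(\theta)$, which is a contraction by von Neumann's inequality. Orthonormality gives
$$\|G-1\|_2<\delta,\qquad\|Gq(\theta)\|_2<\delta,\qquad\|q(\theta)\|_2=1 .$$

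Next, $aq(\theta)=(ap)u_my$, where $y=N^{-1/2}\sum_{j=0}^{N-1}\theta^j$. We have $\|y\|_2=1$ and $\|y\|_1\le\sum_{j<N}\|p\|_1^j$, a bound independent of $m$. Write $ap=f'+f''$, where $f'$ is the part of degree at most $m$. Apply (F3) to $f'u_m$ and (F2) to $f''$. This gives
$$\|aq(\theta)\|_2\le\|f'\|_2+\|f''\|_2\|y\|_1 ,$$
which is less than $\delta$ for large $m$. Fix such an $m$, and take $\vartheta=q(\theta)u_{m'}$ with $m'=\deg q(\theta)$. ∎

Now let $a$ be outer and not invertible, so that it is not bounded below. Put $c_1=\frac12\min(1,\sqrt\varepsilon)$. Given $c_k$, choose $G_k$ and $\vartheta_k$ by Lemma 4.2 with $\delta=c_k^2$, and set
$$c_{k+1}=c_k^2/\Lambda_k\le c_k/2 .$$
Form $\mathcal K$ from the $\vartheta_k$, and define intertwiners $\mathcal F\to\mathcal K$ by
$$X_0=0,\qquad X_k=X_{k-1}G_k+c_kJ_k .$$
Then $\|X_k\|\le2c_1\le1$ and $\|(X_k-X_{k-1})1\|\le2c_k$. So $X_k$ converges on polynomials, hence strongly, to an intertwiner $X$. It satisfies $\|X\|^2\le\varepsilon$ and $\|(X-X_k)1\|\le4c_{k+1}$.

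Let $q_k=\vartheta_k/c_k$. Since $X_kq_k=c_k^{-1}X_{k-1}G_k\vartheta_k+J_{k-1}1$, we have
$$\|aq_k\|_2\le c_k,\qquad\|X_kq_k-J_{k-1}1\|\le c_k .$$
By (F2),
$$\|(X-X_k)q_k\|\le4c_{k+1}\|\vartheta_k\|_1/c_k=4c_k/\Lambda_{k-1}.$$
For $k\ge2$, the expression in (6) is therefore at most $2c_k\Lambda_{k-1}+4c_k=2c_{k-1}^2+4c_k$. This tends to $0$, and Lemma 4.1 completes the proof. ∎

### 4.3 Proof of Theorem B(b)

In one variable, put
$$a(z)=\exp\big(-(1-z)^{-1/2}\big),\qquad\sigma(z)=\frac{1+z}2,\qquad f_N=a\sigma^N,\qquad s_N=\|f_N\|_2\in(0,1).$$
The function $a$ is outer, since $\log a\in H^1$. On the closed disc,
$$e^{-|1-z|^{-1/2}}\le|a(z)|\le e^{-(2|1-z|)^{-1/2}}.$$
So $a$ is smooth on the circle and vanishes to infinite order at $1$. In particular $\|a\|_{(m)}<\infty$ for every $m$.

**Lemma 4.3.** *(i) $s_N=O(N^{-m})$ for every $m$. (ii) $\|f_N\|_{(m)}\le C_ms_N^{15/16}$ for every $m$. (iii) $s_{2N}\ge s_N^{5/4}$ for infinitely many $N$.*

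*Proof.* (i) On the circle put $t=|1-z|^2/4$, so that $|\sigma|^2=1-t$. Then $|f_N|\le C_mt^me^{-Nt/2}=O(N^{-m})$.

(ii) Let $L=s_N^{-1/(16(m+1))}$ and $m'=32(m+1)$. The coefficients of index $j$ with $1+j\le L$ contribute at most $L^{m+1}s_N=s_N^{15/16}$. The others contribute at most
$$L^{-m'}\|f_N\|_{(m+m')}\le s_N^2\,\|a\|_{(m+m')}(1+N)^{m+m'},$$
which is $O(s_N)$ by (i).

(iii) For $N\ge4$, the set where $1/N\le t\le2/N$ has measure at least $cN^{-1/2}$. On this set $|\sigma|^N\ge c$ and $|a|\ge e^{-N^{1/4}}$. Here $c>0$ is absolute. Hence $\log(1/s_N)=O(N^{1/4})$.

If (iii) failed, some $N_0$ would satisfy $\log(1/s_{2^kN_0})\ge(5/4)^k\log(1/s_{N_0})$ for all $k$. This is impossible, because $2^{1/4}<5/4$. ∎

Choose integers $N_k$ satisfying (iii) such that the numbers $\varepsilon_k=s_{N_k}$ obey $\varepsilon_1\le\frac12$ and $\varepsilon_{k+1}\le\varepsilon_k^4$. Regard $a$, $\sigma$ and $f_N$ as series in $z_1$, and put
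$$b_k=\varepsilon_k^{-1/2}f_{N_k},\qquad\vartheta_k=\frac{f_{2N_k}z_2}{s_{2N_k}},\qquad q_k=\mu_k\sigma^{N_k}z_2,\qquad\mu_k=\frac{\varepsilon_k^{1/2}}{s_{2N_k}}\le\varepsilon_k^{-3/4}.$$
By (F3), $\vartheta_k$ is inner. Also $\vartheta_k(0)=0$ and $b_kq_k=\vartheta_k$.

Below, $C\ge1$ depends only on $m$. Lemma 4.3 gives $\|\vartheta_k\|_{(m)}\le C\varepsilon_k^{-5/64}$, and we have $\prod_{i\le k}\varepsilon_i\ge\varepsilon_k^{4/3}$. Therefore
$$\|b_k\|_{(m)}\le C\varepsilon_k^{7/16},\qquad\prod_{i\le k}\|\vartheta_i\|_{(m)}\le C^k\varepsilon_k^{-1/8}.\tag{7}$$
Form $\mathcal K$ from the $\vartheta_k$, and let $X=\sum_{k\ge1}J_kb_k$. The sum converges in norm by (7).

We verify (6). Since $|\sigma|\le1$,
$$\|aq_k\|_2=\mu_k\varepsilon_k\le\varepsilon_k^{1/4},$$
$$\|b_jq_k\|_2\le\varepsilon_j^{-1/2}\mu_k\varepsilon_k\le\varepsilon_k^{1/8}\qquad(j<k),$$
$$\sum_{j>k}\|b_jq_k\|_2\le\mu_k\sum_{j>k}\varepsilon_j^{1/2}\le2\varepsilon_k^{5/4}.$$
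The remaining term of $Xq_k$ is $J_kb_kq_k=J_{k-1}1$. By (7), $\Lambda_{k-1}\le C^k\varepsilon_k^{-1/32}$. So the expression in (6) is at most $(k+2)C^k\varepsilon_k^{3/32}$. This tends to $0$, because $\varepsilon_k\le2^{-4^{k-1}}$. By Lemma 4.1, $T=a^*a+X^*X$ is not factorable, and $e(T)=-2$.

It remains to estimate the coefficients of
$$T1=a^*a1+\sum_{j,l}b_j^*J_j^*J_lb_l1 .$$
For $j>l$ we have $J_j^*J_l=\vartheta_j\cdots\vartheta_{l+1}$, and $J_l^*J_j$ is its adjoint. By (F1) and (7), the terms with $\max(j,l)=k$ have total $\|\cdot\|_{(m)}$ norm at most $2kC^{k+2}\varepsilon_k^{5/16}$. This is summable, so $\|T1\|_{(m)}<\infty$ for every $m$. ∎

### 4.4 Proof of Theorem B(c)

Let $\left[\begin{smallmatrix}a\\X\end{smallmatrix}\right]$ be the canonical decomposition of $T$. The multiplier $a$ is outer. Since $e(T)>-\infty$, Lemma 2.1 shows that $a(0)$ is invertible.

Put $r=1/\rho$ and $f^{(r)}=\sum r^{|w|}f_ww$. The map $f\mapsto f^{(r)}$ is multiplicative. Splitting into homogeneous parts shows that the multiplier norm of $f^{(r)}$ is at most
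$$(1-r^2)^{-1/2}\Big(\sum_w\|f_w\|^2\Big)^{1/2}.$$
As $a$ has dense range, there is therefore a matrix polynomial $q$ with $\|a^{(r)}q^{(r)}-I\|<1$. So $a^{(r)}$ is surjective. It is injective because $a(0)$ is. Hence it is invertible.

Fix $x\in\mathcal E$. By the decay hypothesis, every $f\in\mathcal F(\mathcal E)$ satisfies
$$|\langle f,Tx\rangle|\le C\|f^{(r)}\|_2\le C'\|a^{(r)}f^{(r)}\|_2\le C'\|af\|_2 .$$
Consequently
$$|\langle Xf,Xx\rangle|=|\langle f,Tx\rangle-\langle af,ax\rangle|\le C''\|af\|_2 .$$
By density we may let $(af,Xf)\to(0,Xx)$, which gives $Xx=0$. Since $X$ is an intertwiner, $X=0$. Thus $T=a^*a$. ∎

### 4.5 Proof of Theorem A(d)

Take $T$ from Theorem B(b), scaled so that $\|T\|<1$. By Lemma 2.1, $I-T=b^*b$ for some $b\in F_n^\infty$. Set
$$\mathcal H=\mathcal H'=\mathcal F,\qquad\mathcal G=\mathcal F\oplus\mathcal K_T,\qquad A=b .$$
Then $E(A)=e(T)>-\infty$, $B_c=b$, and $\mathcal K_c=\mathcal C=\mathcal K_T\ne0$. By Theorem A(b), each lifting $B_c+\zeta X_c$ with $|\zeta|\le1$ has maximal entropy. ∎

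**Remark.** Jury and Martin [JM2] proved the following for a contractive $b$ that is not column-extreme. The polynomials are dense in the free de Branges–Rovnyak space of $b$ if and only if $I-b^*b=a^*a$, where $a$ is the maximal outer factor. For the multiplier $b$ above, the polynomials are therefore not dense. This cannot happen in one variable.

## 5. Extreme points of finite entropy

We need a lacunary series, in the spirit of the cyclic vectors for the backward shift in [DSS].

**Lemma 5.1.** *For every $\rho>1$ there is $h$ with $\|h\|_{[\rho]}<\infty$ and the following property. If $g\in\mathcal F$ and $\langle gv,h\rangle=0$ for all words $v$, then $g=0$.*

*Proof.* Let $(w_k)$ list every word infinitely often. Choose words $v_k$ with $|v_k|>|w_jv_j|$ for $j<k$. Choose $t_k>0$ with $t_{k+1}\le2^{-k}t_k$ and $\sum t_k\rho^{|w_kv_k|}<\infty$. Put $h=\sum t_kw_kv_k$. If $g$ is as in the statement, then
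$$0=\langle gv_k,h\rangle=t_kg_{w_k}+\sum_{j>k}t_j\langle gv_k,w_jv_j\rangle .$$
So $|g_{w_k}|\le2^{1-k}\|g\|_2$. Each word equals $w_k$ for arbitrarily large $k$, so $g=0$. ∎

**Proof of Theorem C.**

*Construction.* Let $s=e^{c/2}$, and choose $0<r<1$ with $2s<1+r$. The function
$$\beta(z)=\frac{s(1-z)}{1-rz}$$
is outer, and $\|\beta\|_\infty=2s/(1+r)<1$. By the Fejér–Riesz theorem, $1-|\beta|^2=|\gamma|^2$ on the circle for a rational $\gamma$ with no zeros or poles in the closed disc. Choose $\rho>1$ so that $\beta$, $\gamma$ and $1/\gamma$ are holomorphic near $\{|z|\le\rho\}$.

Regard these functions as series in $z_1$. They belong to the Banach algebra $\mathcal W=\{f:\|f\|_{[\rho]}<\infty\}$, and $\beta^*\beta+\gamma^*\gamma=I$. With $h$ from Lemma 5.1, put
$$d=1+hz_2,\qquad K=(\gamma^{-1})^*(d^*d-I)\gamma^{-1}.$$
The operator $K$ is selfadjoint and Toeplitz. Multiply $h$ by a small positive constant. By (F1), we may then assume that $d$ is invertible in $\mathcal W$ and that $\|K1\|_{[\rho]}\le1/8$.

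A selfadjoint Toeplitz operator $S$ is determined by $S1$. So if $S1\in\mathcal W$, then
$$S=\Pi S+(\Pi S)^*,\qquad\text{where }\ \Pi S=S1-\tfrac12\langle S1,1\rangle ,$$
and $\|\Pi S\|_{[\rho]}\le\|S1\|_{[\rho]}$. By (F1), the map $u\mapsto\Pi(K-u^*u)$ sends the closed ball of radius $1/4$ in $\mathcal W$ into itself, with Lipschitz constant at most $1/2$. Its fixed point $u$ satisfies $(1+u)^*(1+u)=I+K$. Put
$$\varphi=(1+u)\gamma d^{-1},\qquad a=\beta d^{-1}.$$
Then $\varphi$ is invertible in $\mathcal W$, and
$$\varphi^*\varphi=(d^{-1})^*(\gamma^*\gamma+d^*d-I)d^{-1}=I-a^*a .$$
The multiplier $a$ is outer and $a(0)=s$. By Lemma 2.1, $E(\varphi)=\log s^2=c$.

*Extremality.* Suppose $f\in F_n^\infty$ and $\|\varphi\pm f\|\le1$. Averaging the inequalities $(\varphi\pm f)(\varphi\pm f)^*\le I$ gives $ff^*\le I-\varphi\varphi^*$. So $g=\varphi^{-1}f$ satisfies
$$gg^*\le(\varphi^*\varphi)^{-1}-I\le\|\varphi^{-1}\|^2\,a^*a .$$
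Let $\kappa_N=N^{-1/2}(1+z_1+\dots+z_1^{N-1})$. Then
$$\|g^*(d\kappa_N)\|_2\le\|\varphi^{-1}\|\,\|\beta\kappa_N\|_2\le\|\varphi^{-1}\|\,\frac{\sqrt{2/N}}{1-r}\longrightarrow0 .\tag{8}$$

The subspaces $\mathcal Fz_2z_1^j$, $j\ge0$, are mutually orthogonal, and they are orthogonal to every series in $z_1$ alone. So right multiplication by $z_2\kappa_N$ is an isometry whose range is orthogonal to $\kappa_N$. For every word $v$ it follows that
$$\langle vz_2\kappa_N,\ g^*(d\kappa_N)\rangle=\langle gvz_2\kappa_N,\ \kappa_N+hz_2\kappa_N\rangle=\langle gv,h\rangle .$$
The left side tends to $0$ by (8), and the right side does not depend on $N$. Hence $\langle gv,h\rangle=0$ for all $v$. By Lemma 5.1, $g=0$. So $f=0$, and $\varphi$ is an extreme point. ∎

## References

[AJP] M. Augat, M. T. Jury, J. E. Pascoe, *Effective noncommutative Nevanlinna–Pick interpolation in the row ball, and applications*, arXiv:2005.07556.

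[AK] D. Z. Arov, M. G. Krein, *On computations of entropy functionals and their minima*, Acta Sci. Math. (Szeged) 45 (1983).

[DP] K. R. Davidson, D. R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. 78 (1999), 401–430.

[DSS] R. G. Douglas, H. S. Shapiro, A. L. Shields, *Cyclic vectors and invariant subspaces for the backward shift operator*, Ann. Inst. Fourier 20 (1970), 37–76.

[FFG] C. Foias, A. E. Frazho, I. Gohberg, *Central intertwining lifting, maximum entropy and their permanence*, Integral Equations Operator Theory 18 (1994), 166–201.

[FHK] A. E. Frazho, S. ter Horst, M. A. Kaashoek, *All solutions to an operator Nevanlinna–Pick interpolation problem*, arXiv:1804.08498.

[H] M. Hartz, *Every complete Pick space satisfies the column-row property*, arXiv:2005.09614.

[JM1] M. T. Jury, R. T. W. Martin, *Column extreme multipliers of the free Hardy space*, arXiv:1807.08371.

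[JM2] M. T. Jury, R. T. W. Martin, *Sub-Hardy Hilbert spaces in the non-commutative unit row-ball*, arXiv:2204.05016.

[P] G. Popescu, *Entropy and multivariable interpolation*, Mem. Amer. Math. Soc. 184 (2006), no. 868; arXiv:math/0312365. Numbering follows the arXiv version.

[P1] G. Popescu, *Isometric dilations for infinite sequences of noncommuting operators*, Trans. Amer. Math. Soc. 316 (1989), 523–536.

[P2] G. Popescu, *Free pluriharmonic majorants and noncommutative interpolation*, arXiv:0712.2742.
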